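# Selberg theory on quasi-Fuchsian space and the spectrum of Bers Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim extended the hyperbolic Laplacian to a holomorphic family of non-self-adjoint operators, now called Bers Laplacians, and defined their determinants near the Fuchsian locus. We describe the spectrum of every member of the family: it is given by the zeros of a Selberg zeta function formed from the complex lengths of a quasi-Fuchsian group. We deduce that Kim's extension of the determinant is a Ray–Singer determinant everywhere, and we find the exact asymptotic sector of the eigenvalues. We also prove the conjecture of El Emam and Sagman that $\Delta+2$ is always invertible, and show that the constant $2$ is optimal.

## 1. Introduction

Let $X_0=\Gamma_0\backslash\mathbb H$ be a closed hyperbolic surface of genus $g$. Let $\mathcal B$ be the set of $\Gamma_0$-invariant Beltrami coefficients $m$ on $\mathbb C$ that are smooth off $\mathbb R$ and satisfy $\|m\|_\infty<1$. Such an $m$ is a pair of complex structures on $X_0$, given by $\mu(x)=m(x)$ and $\nu(x)=\overline{m(\bar x)}$ for $x\in\mathbb H$.

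Let $f=f^m$ be the normalized solution of the Beltrami equation. Then $\Gamma=f\Gamma_0f^{-1}$ is a point of quasi-Fuchsian space $QF$. Put
$$z(x)=f(x),\qquad w(x)=f(\bar x),\qquad x\in\mathbb H .$$
The form $dz\wedge dw=z_xw_{\bar x}(1-\mu\bar\nu)\,dx\wedge d\bar x$ never vanishes. Let $\partial_z,\partial_w$ be the commuting complex vector fields dual to $dz,dw$. The **Bers Laplacian** is
$$\Delta_m=(z-w)^2\,\partial_z\partial_w .$$
It is elliptic and is unchanged when $f$ is followed by a Möbius map, so it descends to $X_0$. For $\mu=\nu$ it is the nonnegative Laplacian of a hyperbolic metric. By Kim's uniqueness theorem it is his operator $\Delta_{\mu,\nu}$ [K]. Up to sign, it is the Laplacian of the Bers metric $-4\,dz\,dw/(z-w)^2$ of Bonsante and El Emam [BE].

### Previous results

* Kim [K] extended $\det'\Delta$ holomorphically from Teichmüller space to $QF$. He identified the extension with the determinant of $\Delta_m$ when $\mu$ and $\nu$ are $C^2$-close. His method needs a ray that avoids the values of the principal symbol, and in general there is none.
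* McIntyre and Teo [MT] studied the product (1) below at integers $s\ge2$, where it converges on all of $QF$. They related it to determinants on holomorphic differentials.
* El Emam and Sagman [ES1, Theorem D] proved that $\Delta_m+2$ is invertible on an open dense set. This set contains the pairs that induce the same real analytic structure, for which they also studied the invariance of the spectrum. Such invertibility is the analytic input for their Bers theorems in higher rank [ES1, ES2]. In the discussion of Theorem D they conjecture that $\Delta_m+2$ is always invertible, and ask whether $\Delta_m+k$ is invertible for every $k>0$.

### New results

For $1\ne\gamma\in\Gamma_0$, write the multiplier of $f\gamma f^{-1}$ at its attracting fixed point as $e^{-\ell_\gamma}$. Choose $\ell_\gamma$ continuous on the simply connected space $QF$ and real on the Fuchsian locus. Thus $\ell_\gamma$ is a complex number, and not merely a class modulo $2\pi i$. For large real $s$ set
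$$Z_\Gamma(s)=\prod_{[\gamma]\ \mathrm{primitive}}\ \prod_{n\ge0}\bigl(1-e^{-(s+n)\ell_\gamma}\bigr).\tag{1}$$
With $G$ the Barnes function and $\zeta_R$ the Riemann zeta function, put
$$B(s)=\left(\frac{e^{E-s(s-1)}(2\pi)^s}{G(s)G(s+1)}\right)^{2g-2},\qquad E=2\zeta_R'(-1)-\tfrac14-\tfrac12\log2\pi .$$

**Theorem A.** *Let $m\in\mathcal B$ be arbitrary.*

1. *The spectrum of $\Delta_m$ is discrete, and $0$ is algebraically simple. List the nonzero eigenvalues $\lambda_j$ by increasing modulus, with algebraic multiplicity. They depend only on $\Gamma$, and $|\lambda_j|\asymp j$.*
2. *$Z_\Gamma(s)$ extends holomorphically to $QF\times\mathbb C$. There are constants $a,b$, depending on $\Gamma$, such that*
$$B(s)Z_\Gamma(s)=e^{a+bk}\,k\prod_j\Bigl(1+\frac k{\lambda_j}\Bigr)e^{-k/\lambda_j},\qquad k=s(s-1).\tag{2}$$
*In particular, $BZ_\Gamma$ is invariant under $s\mapsto1-s$.*
3. *Let $\zeta_m(q)=\sum\lambda_j^{-q}$, with $\arg\lambda_j\in(-\pi,\pi]$. Then $\zeta_m-\zeta_0$ extends to an entire function, and*
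$$\exp(-\zeta_m'(0))=B(1)Z_\Gamma'(1).$$
*This is Kim's holomorphic extension of $\det'\Delta$.*

Put $\theta_+=\sup_\gamma\arg\ell_\gamma$ and $\theta_-=\inf_\gamma\arg\ell_\gamma$. We will see that both lie in $(-\pi/2,\pi/2)$.

**Theorem B.** *For every $m\in\mathcal B$,*
$$\liminf_j\arg\lambda_j=-2\theta_+,\qquad \limsup_j\arg\lambda_j=-2\theta_- .$$
*The following are equivalent: $\Gamma$ is Fuchsian; the spectrum is real; $\arg\lambda_j\to0$. In a given genus, the eigenvalues and the primitive complex lengths determine each other as multisets.*

So the Riemann hypothesis for $BZ_\Gamma$, with finitely many exceptions allowed, characterizes Fuchsian groups.

**Theorem C.**

1. *Let $\delta\in[1,2)$ be the Hausdorff dimension of the limit set of $\Gamma$. Then $\Delta_m$ has no eigenvalue in $(-\infty,\delta(1-\delta))$. In particular, $\Delta_m+k$ is invertible for every $m\in\mathcal B$ and every $k\ge2$.*
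2. *Every non-real number, and every number in $(-2,0)\setminus\{-3/4\}$, is an eigenvalue of a Bers Laplacian on some closed surface.*

Part 1 proves the conjecture of El Emam and Sagman. Part 2 answers their question negatively and shows that $2$ is the exact threshold. The genus in part 2 depends on the eigenvalue. I do not know whether $-3/4$ occurs.

## 2. Preliminaries

We use three standard results.

**(F1)** [AB] The map $f^m$ depends holomorphically on $m$. If $m_n\to m$ almost everywhere and $\sup\|m_n\|_\infty<1$, then $f^{m_n}\to f^m$ uniformly on the sphere. By interior elliptic estimates, both statements hold in $C^\infty_{\rm loc}$ wherever the coefficients vary in $C^\infty_{\rm loc}$.

**(F2)** [Sa, V] On a closed hyperbolic surface, $\det(\Delta+s(s-1))=B(s)Z(s)$, and this function has the factorization (2) with $e^a=\det'\Delta$. The function $1/B$ is entire of order two and vanishes only at $0,-1,-2,\dots$.

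**(F3)** [Su] For a convex cocompact Kleinian group with nonempty domain of discontinuity, the series $\sum_\gamma e^{-s\,d(o,\gamma o)}$ converges exactly when $s>\delta$. Here $o\in\mathbb H^3$, and $\delta<2$ is the dimension of the limit set. Consequently $\sum_{[\gamma]}e^{-s\operatorname{Re}\ell_\gamma}<\infty$ for $s>\delta$.

**Continuation principle.** Holomorphy on $\mathcal B$ will mean holomorphy on its intersections with finite-dimensional subspaces. Each $m$ lies in such a subspace that is invariant under the conjugation $m\mapsto\overline{m(\bar x)}$. The fixed points of this conjugation are the pairs with $\mu=\nu$. Hence a holomorphic function on $\{\|m\|_\infty<\kappa\}$ that vanishes for $\mu=\nu$ vanishes identically. This principle is also used in [K, MT].

**The Euler product.** Let $l_\gamma$ be the length of $\gamma$ on $X_0$, and let $K=(1+\|m\|_\infty)/(1-\|m\|_\infty)$. The function $t\mapsto\ell_\gamma(tm/\|m\|_\infty)$ maps the unit disc to the right half-plane. By the Schwarz lemma,
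$$\operatorname{Re}\ell_\gamma\ge l_\gamma/K,\qquad|\ell_\gamma|\le Kl_\gamma .\tag{3}$$
Thus $|\theta_\pm|<\pi/2$. On the sector
$$\Sigma=\{-\pi/2-\theta_-<\arg s<\pi/2-\theta_+\}$$
we have $\operatorname{Re}(s\ell_\gamma)>0$ for all $\gamma$. Therefore, for each real $s_0>\delta$, the series
$$\log Z_\Gamma(s)=-\sum_\alpha c_\alpha e^{-s\ell_\alpha},\qquad c_\alpha=\frac1{n_\alpha(1-e^{-\ell_\alpha})},\tag{4}$$
converges absolutely on $s_0+\Sigma$. It is $O(e^{-c|s|})$ on closed subsectors. Here $\alpha$ runs over all nontrivial conjugacy classes, and $\alpha$ is the $n_\alpha$-th power of a primitive class.

## 3. The determinant formula

### Discreteness

The operators $\Delta_m:H^2(X_0)\to L^2(X_0)$ form a holomorphic elliptic family over the convex set $\mathcal B$. So they are Fredholm of index zero. Put
$$dA=-2i\,\frac{dz\wedge dw}{(z-w)^2}.$$
For $\mu=\nu$ this is the hyperbolic area form. By continuation, $\int_{X_0}dA=4\pi(g-1)$ for every $m$. Also
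$$(\Delta_mu)\,dA=2i\,d(\partial_zu\,dz).\tag{5}$$
Let $\Pi u=\int u\,dA\big/\int dA$, a projection onto the constants. By (5), $\Pi\Delta_m=\Delta_m\Pi=0$.

**Lemma 1.** *The operator $\Delta_m+\Pi$ is invertible.*

*Proof.* Suppose $(\Delta_m+\Pi)u=0$. Applying $\Pi$ gives $\Pi u=0$, and so $\Delta_mu=0$. By (5), $\alpha=\partial_zu\,dz$ is closed. So is $\beta=\partial_wu\,dw=du-\alpha$. Their cohomology classes are opposite, whence
$$\int i\alpha\wedge\bar\alpha=\int i\beta\wedge\bar\beta .$$
The map $z$ preserves orientation and $w$ reverses it. So the first integrand is nonnegative and the second is nonpositive. Thus $du=0$, and $u=\Pi u=0$. Since the index is zero, the lemma follows. ∎

Hence $0$ is algebraically simple, and $R_m=(\Delta_m+\Pi)^{-1}-\Pi$ inverts $\Delta_m$ on $\ker\Pi$. The family $R_m:L^2\to H^2$ is holomorphic. As an operator on $L^2$, $R_m$ has singular values $O(1/j)$.

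The spectrum of $\Delta_m$ is therefore discrete, and Weyl's inequality between eigenvalues and singular values gives $|\lambda_j|\ge cj$. Moreover, the Hilbert–Schmidt determinant
$$\mathcal E_m(k)=k\det{}_2(1+kR_m)=k\prod_j(1+k/\lambda_j)e^{-k/\lambda_j}$$
is holomorphic on $\mathcal B\times\mathbb C$.

### Proof of Theorem A(2)

Fix $\kappa<1$. By (3), there is a small disc about a large real number on which (4) converges uniformly for all $\|m\|_\infty<\kappa$. Use $k=s(s-1)$ as a coordinate on this disc, and set
$$\Psi(m,k)=\frac{\mathcal E_m(k)}{B(s)Z_\Gamma(s)} .$$
By (F2), the identity $\Psi\Psi_{kk}=\Psi_k^2$ holds when $\mu=\nu$. By continuation it holds for all $\|m\|_\infty<\kappa$.

For each $m$, the function $\Psi(m,\cdot)$ is not identically zero. It therefore equals $e^{-a-bk}$ for some $a,b$, and has no zeros. It follows that $b=-\Psi_k/\Psi$ and $e^{-a}=\Psi e^{bk}$ are holomorphic in $m$.

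Thus $e^{a+bk}\mathcal E_m(k)/B(s)$ continues $Z_\Gamma$ to all $s\in\mathbb C$, holomorphically in $(m,s)$. Since $\kappa$ was arbitrary, this covers all of $\mathcal B$. The continuation depends only on $\Gamma$, because the product (1) does. The map $\mathcal B\to QF$ is a submersion at any given point when restricted to a suitable finite-dimensional subspace. So $Z$ is holomorphic on $QF\times\mathbb C$. ∎

Formula (2) has three immediate consequences.

* The eigenvalues and their multiplicities depend only on $\Gamma$.
* Since $\sum|\lambda_j|^{-3/2}<\infty$,
$$\log|Z_\Gamma(s)|\le C(1+|s|)^3 .\tag{6}$$
* By (4), $s(1-s)$ is not an eigenvalue if $s\in s_0+\Sigma$ with $s_0>\delta$.

Taking $s>\delta$ real in the last statement **proves Theorem C(1)**. Letting $s\to\infty$ in the sector shows that
$$\text{every limit point of }\arg\lambda_j\text{ lies in }[-2\theta_+,-2\theta_-]\subset(-\pi,\pi).\tag{7}$$

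### Proof of Theorem A(1) and A(3)

Write $D_m(k)$ for either side of (2), and $\lambda_j^0$ for the nonzero eigenvalues of $X_0$. By (7), we can choose a small $\phi>0$ such that no $\lambda_j$ has argument in $(-\pi,-\pi+\phi]$. On the ray $\arg k=\phi$ we then have $|\lambda_j+k|\ge c(|\lambda_j|+|k|)$.

The function $\psi=(\log(D_m/D_0))'$ is holomorphic along this ray, including at $0$. By (4), $\psi$ and $\psi'$ are $O(e^{-c\sqrt{|k|}})$ on the ray, and $D_m/D_0\to1$. By (2),
$$-\psi'(k)=\sum_j(\lambda_j+k)^{-2}-\sum_j(\lambda_j^0+k)^{-2}.\tag{8}$$

Let $N(r)=\#\{j:|\lambda_j|\le r\}$. We already know that $N(r)\le Cr$. Weyl's law on $X_0$ and (8) give, for large $r$ and any $M\ge1$,
$$\frac cr\le\sum_j(|\lambda_j|+r)^{-2}\le\frac{N(Mr)}{r^2}+\frac C{Mr}.$$
Fixing $M$ large yields $N(r)\ge c'r$ for large $r$. This completes A(1).

For $0<\operatorname{Re}q<2$, integration along the ray gives
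$$\int k^{1-q}(\lambda_j+k)^{-2}\,dk=\frac{\pi(1-q)}{\sin\pi q}\,\lambda_j^{-q}.$$
Summing over $j$ for $1<\operatorname{Re}q<2$ gives
$$\zeta_m(q)-\zeta_0(q)=-\frac{\sin\pi q}{\pi(1-q)}\int k^{1-q}\psi'(k)\,dk .$$
The right side is holomorphic for $\operatorname{Re}q<2$, so $\zeta_m-\zeta_0$ is entire. For $\operatorname{Re}q<1$, integration by parts turns it into $\pi^{-1}\sin(\pi q)\int k^{-q}\psi\,dk$. Hence
$$e^{-\zeta_m'(0)+\zeta_0'(0)}=e^{-\int\psi\,dk}=D_m'(0)/D_0'(0).$$
By (F2), $e^{-\zeta_m'(0)}=D_m'(0)=B(1)Z_\Gamma'(1)$. This function is holomorphic on $QF$ and equals $\det'\Delta$ on the Fuchsian locus. It is therefore Kim's extension. ∎

## 4. Proof of Theorem B

In view of (7), we must show that both endpoints are limit points. The argument follows the idea of Pólya's indicator theorem. We treat $-2\theta_+$; the other endpoint is symmetric.

Suppose $\liminf\arg\lambda_j>-2\theta_+$. By (2), for small $\eta>0$ and large $s_0$, the function $Z_\Gamma$ has no zeros in
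$$S=s_0+\{-\eta\le\arg s\le\beta\},\qquad \beta=\pi/2-\theta_++\eta<\pi-\eta .$$
So $F=\log Z_\Gamma$ extends holomorphically to $S$. Fix angles with $\pi/2-\theta_+<\beta_2<\beta_1<\beta$.

**Decay of $F$.** For large $r$, consider
$$S_r=s_0+\{r/2\le|s|\le2r,\ 0\le\arg s\le\beta_1\}.$$
Cover it by a chain of boundedly many discs whose doubles lie in $S$, starting on the real axis. Applying the Borel–Carathéodory inequality along the chain, with (6), gives $|F|\le Cr^3$ on $S_r$.

On the real side of $S_r$ we have $|F|\le Ce^{-cr}$. Seen from $s_0+re^{i\phi}$ with $0\le\phi\le\beta_2$, this side has harmonic measure bounded below independently of $r$. The two-constants theorem gives
$$|F(s_0+re^{i\phi})|\le Ce^{-c'r},\qquad0\le\phi\le\beta_2 .\tag{9}$$

**The Laplace transform.** For $\operatorname{Re}\ell<0$, formula (4) gives
$$\Phi(\ell):=\int_0^\infty F(s_0+r)e^{r\ell}\,dr=\sum_\alpha\frac{c_\alpha e^{-s_0\ell_\alpha}}{\ell-\ell_\alpha}.$$
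The series is meromorphic on $\mathbb C$. Its residue at a point $\ell$ of the length spectrum is
$$\frac{e^{-s_0\ell}}{1-e^{-\ell}}\sum_{\ell_\alpha=\ell}\frac1{n_\alpha}\ne0.\tag{10}$$

By (9), we may rotate the ray of integration to the angle $\beta_2$. This continues $\Phi$ holomorphically to the half-plane $\pi/2-\beta_2<\arg\ell<3\pi/2-\beta_2$. By (10), this half-plane contains no $\ell_\alpha$. Hence $\theta_+\le\pi/2-\beta_2$, a contradiction.

**The remaining assertions.** If $\Gamma$ is Fuchsian, the spectrum is real by A(1). A real spectrum has $\arg\lambda_j\to0$ by (7). If $\arg\lambda_j\to0$, then $\theta_\pm=0$, so every nontrivial element of $\Gamma$ has squared trace greater than $4$. Such a group is Fuchsian [M, V.G].

The lengths determine the eigenvalues by (2). Conversely, the eigenvalues determine $Z_\Gamma$, because the condition $Z_\Gamma(s)\to1$ as $s\to+\infty$ fixes the factor $e^{a+bk}$. They therefore determine the residues (10). Induction on $\operatorname{Re}\ell$ recovers the multiplicities of the primitive lengths. ∎

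## 5. From open surfaces to closed surfaces

It remains to prove Theorem C(2). We first reduce it to a problem on surfaces of infinite area.

Let $J_0$ be a Fuchsian group that is either cyclic hyperbolic or Schottky, and let $M=J_0\backslash\mathbb H$. Let $m$ be a $J_0$-invariant Beltrami coefficient, smooth off $\mathbb R$, with $\|m\|_\infty<1$. Call $m$ *admissible* if $\mu$ and $\nu$ are supported over a compact set $K_0\subset M$. The operator $\Delta_m$ on $M$ is defined as before.

**Proposition 2.** *Let $\lambda\notin[0,\infty)$ and let $m$ be admissible. If $\Delta_mu=\lambda u$ for some nonzero $u\in L^2(M)$, then $\lambda$ is an eigenvalue of a Bers Laplacian on a closed surface.*

*Proof.* The group $J_0$ lies in a closed surface group. In the Schottky case, double the convex core. In the cyclic case, take a closed surface with a geodesic of the right length. By Scott's theorem [Sc], $M$ then covers closed hyperbolic surfaces $X_n$ such that each compact subset of $M$ embeds in $X_n$ for large $n$.

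Transfer $m$ to a coefficient $m_n$ for $X_n$, extending it by zero. Fix $1<t_0<1/\|m\|_\infty$. For $|t|\le t_0$ put
$$Q(t)=\Delta_{tm}-\lambda\ \text{ on }M,\qquad Q_n(t)=\Delta_{tm_n}-\lambda\ \text{ on }X_n .$$
By (F1), the coefficients of $Q_n(t)$ converge to those of $Q(t)$ in $C^\infty_{\rm loc}(M)$, uniformly in $t$.

Off $K_0$, each of these Bers Laplacians has the form $\rho\Delta_0$, where
$$\rho=\frac{(z-w)^2}{z_xw_{\bar x}(x-\bar x)^2}.$$
We claim that $\rho\to1$ as the distance from $K_0$ tends to infinity, uniformly in $n$ and $t$. Indeed, move the point in question to $i$ by an isometry. The Beltrami coefficients then tend to zero pointwise, so the normalized solutions tend to the identity by (F1).

Use the norm $\|v\|_{H^2}=\|v\|+\|\Delta_0v\|$. By self-adjointness, $\|v\|_{H^2}\le C_\lambda\|(\Delta_0-\lambda)v\|$ on every complete hyperbolic surface. Choose a compactly supported cutoff $\chi$ such that $|\rho-1|\le1/(2C_\lambda)$ on the support of $1-\chi$. Apply the last inequality to $(1-\chi)v$, and apply interior elliptic estimates near $\operatorname{supp}\chi$. This gives a compact set $K_1\subset M$ such that
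$$\|v\|_{H^2}\le C\bigl(\|Q_n(t)v\|+\|v\|_{L^2(K_1)}\bigr),\tag{11}$$
uniformly in $t$ and in large $n$. The same estimate holds for $Q(t)$.

Thus $Q(t):H^2(M)\to L^2(M)$ is a holomorphic semi-Fredholm family that is invertible at $t=0$. So it is Fredholm of index zero, and it is invertible off a discrete set. Choose $t_1\in(1,t_0)$ such that $Q(t)$ is invertible on the circle $|t|=t_1$.

On this circle, for large $n$, we claim that
$$\|v\|_{H^2}\le C'\|Q_n(t)v\|.\tag{12}$$
Otherwise there are unit vectors $v_n\in H^2(X_n)$ and points $t_n\to t$ of the circle with $Q_n(t_n)v_n\to0$, along a subsequence. By (11) and Rellich's theorem, a further subsequence converges locally to a nonzero element of $H^2(M)$ in $\ker Q(t)$. This is impossible.

Now suppose that $\lambda$ is never an eigenvalue on a closed surface. Then $Q_n(t)^{-1}$ is holomorphic on $|t|\le t_1$. By the maximum principle, (12) holds at $t=1$. Letting $n\to\infty$ gives $\|v\|_{H^2}\le C'\|Q(1)v\|$ for $v\in C_c^\infty(M)$, and by density for all $v\in H^2(M)$.

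But $u\in H^2(M)$, because $u$ is smooth and $\Delta_0u=\lambda u/\rho$ off $K_0$. Since $Q(1)u=0$, this is a contradiction. ∎

## 6. Non-real eigenvalues

Write a non-real $\lambda$ as $s(1-s)$, with $\operatorname{Re}s>1/2$ and $s\notin\mathbb R$. Choose the sign in $\ell=\pm2\pi i/s$ so that $\operatorname{Re}\ell>0$.

Since $\operatorname{Im}(i/\ell)>0$, there is a smooth function $\varphi:\mathbb R\to\mathbb C$ with
$$\varphi(\theta+2\pi)=\varphi(\theta)+2\pi i,\qquad\operatorname{Im}(\varphi'/\ell)>0,\qquad\varphi'=i\ell\ \text{ near }\pi\mathbb Z .$$
The map $f(e^{\sigma+i\theta})=e^{\ell\sigma+\varphi(\theta)}$ is quasiconformal, and it is conformal near $\mathbb R\setminus\{0\}$. It conjugates $x\mapsto ex$ to $x\mapsto e^\ell x$. So its coefficient $m$ is admissible for the cyclic group generated by $x\mapsto ex$.

A continuous branch of
$$u=(z-w)^s=e^{s\ell\sigma}\bigl(e^{\varphi(\theta)}-e^{\varphi(-\theta)}\bigr)^s,\qquad 0<\theta<\pi,$$
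satisfies $\Delta_mu=s(1-s)u$. It has period $1$ in $\sigma$, and $|u|\asymp(\sin\theta)^{\operatorname{Re}s}$. The area element is $d\sigma\,d\theta/\sin^2\theta$, so $u\in L^2(M)$. Proposition 2 now applies.

## 7. Negative eigenvalues

Fix $s\in(1,2)$ with $s\ne3/2$. Then $\omega:=e^{-4\pi is}\ne1$. We construct an $L^2$ eigenfunction with eigenvalue $s(1-s)$.

The plan is to start from a Schottky group whose Poincaré series at $s$ is very large. Moving a point around the limit set partly aligns the phases of the terms. A small involution at that point then gives a transfer operator with eigenvalue $1$. The last step is the familiar passage from a transfer operator to an eigenfunction by a Poisson transform, as in [P].

### 7.1 Configurations

A *configuration* $(H,p,r,t)$ consists of:

* a marked rank two Schottky group $H$ with $\infty$ in its domain of discontinuity $\Omega(H)$;
* a disc $D=\{|\xi-p|<r\}$ whose closed double $2D\subset\Omega(H)$ has pairwise disjoint $H$-translates, none containing $\infty$;
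* a complex number $t$ with $0<|t|<r^2$.

Let $c(\xi)=p-t/(\xi-p)$. This involution exchanges the two sides of the circle $|\xi-p|^2=|t|$. By Klein's combination theorem [M], $\langle H,c\rangle=H*\langle c\rangle$, and its index two subgroup $J=H*cHc$ is a Schottky group. The limit set $\Lambda\subset\mathbb C$ of $J$ is the disjoint union of $\Lambda_*=\Lambda\cap D$ and $c\Lambda_*$. For $1\ne h\in H$,
$$|ch(\xi)-p|\le\frac{|t|}{2r}\ \text{ on }2D,\qquad|(ch)'|\le\tfrac12\ \text{ on }D,\qquad ch\Lambda_*\subset\Lambda_* .\tag{13}$$

A configuration is *real* if $H\subset PSL_2(\mathbb R)$, $p\in\mathbb R$ and $t>0$. A *based configuration* is one equipped with a path of configurations leading to it from a real one.

Such a path gives a path $J_\tau$, $0\le\tau\le1$, of Schottky groups with $J_0$ Fuchsian. It is induced by an isotopy $f_\tau$ of quasiconformal maps with $f_0=\mathrm{id}$, smooth off the limit set. This follows from two standard facts: Teichmüller space covers Schottky space, and smooth complex structures fibre over Teichmüller space [EE].

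We may arrange that the coefficient $m$ of $f_1$ is admissible. To do so, isotope the induced diffeomorphism $\Omega(J_0)/J_0\to\Omega(J)/J$ until it is real analytic on the finitely many circles coming from $\mathbb R\cup\{\infty\}$. Then isotope it to agree near these circles with its holomorphic extension. Lift both isotopies to the sphere.

Put $z=f_1(x)$ and $w=f_1(\bar x)$, and follow points of $\Lambda$ along the path by $f_\tau$. A nonzero quantity that varies continuously along the path and is initially positive has a preferred $s$-th power. These powers respect multiplicative identities. We apply this convention to $t$, to $\gamma'(\xi)$ for $\gamma\in\langle H,c\rangle$ and $\xi\in\Lambda$, and to
$$P(x,\xi)=\frac{z-w}{2i(z-\xi)(w-\xi)},\qquad x\in\mathbb H,\ \xi\in\Lambda .$$
The last expression remains finite and nonzero when $z$ or $w$ is $\infty$.

The convention also defines holomorphic functions
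$$\kappa_h(\xi)=\left(\frac{h'(\xi)}{(h\xi-p)^2}\right)^s,\qquad \xi\in D,\ 1\ne h\in H,$$
which satisfy $((ch)')^s=t^s\kappa_h$ on $\Lambda_*$. Set
$$A=\sum_{h\ne1}\kappa_h(p),\qquad W=\sum_{h\ne1}\sup_D|\kappa_h| .$$
Neither depends on $t$.

### 7.2 Aligning the phases

**Lemma 3.** *There are constants $r,c_0>0$ and based configurations of radius $r$ for which $W$ is finite and arbitrarily large, and $|A|\ge c_0W$.*

*Proof.* **Making $W$ large.** Rank two Schottky groups can have $\delta$ arbitrarily close to $2$. Indeed, by [BJ], $\delta\to2$ along a sequence converging algebraically to a geometrically infinite group. All rank two Schottky groups are quasiconformally conjugate, and $\delta$ is continuous under quasiconformal deformation.

So there is a quasiconformal path $H_\tau$, $0\le\tau\le\tau_*$, starting at a Fuchsian group, with $\delta(H_\tau)<s$ for $\tau<\tau_*$ and $\delta(H_{\tau_*})=s$. Normalize the conjugacies to fix $\infty\in\Omega(H_0)$. Let $p_\tau$ be the image of a real point of $\Omega(H_0)\setminus H_0\infty$. By compactness, one radius $r$ works for all $\tau$, and
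$$\sup_D|\kappa_h|\asymp|\kappa_h(p)|\asymp|h'(p)|^s\asymp e^{-s\,d(o,ho)}\tag{14}$$
uniformly in $h$ and $\tau$. By (F3) and Fatou's lemma, $W$ is finite for $\tau<\tau_*$ and tends to infinity as $\tau\to\tau_*$. All constants below are independent of $\tau$.

**Grouping the terms.** If $h$ has fixed points $h^\pm$ and complex length $\ell_h$, then
$$\frac{h'(p)}{(hp-p)^2}=\frac{(h^+-h^-)^2}{4\sinh^2(\ell_h/2)\,(p-h^+)^2(p-h^-)^2}.\tag{15}$$
Hence $\kappa_{h^{-1}}(p)=\kappa_h(p)$, and
$$|\kappa_{h^n}(p)|=|\kappa_h(p)|\left|\frac{\sinh(\ell_h/2)}{\sinh(n\ell_h/2)}\right|^{2s}.$$

For a maximal cyclic subgroup $C\subset H$, put $a_C=\sum_{1\ne h\in C}\kappa_h(p)$. If the generator of $C$ has large enough translation length, the last two identities give
$$|a_C|\ge\tfrac12\sum_{1\ne h\in C}|\kappa_h(p)|.$$
Among the subgroups $C$ generated by cyclically reduced words, this applies to all but a fixed finite set. The exceptions contribute $O(1)$.

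Every word becomes cyclically reduced after appending at most one letter, which changes (14) by a bounded factor. Therefore
$$\sum_C|a_C|\ge c_1W-O(1).\tag{16}$$

**Moving $p$.** Now fix $H$ and move $p$ around a loop in $\Omega(H)\setminus H\infty$, shrinking $r$ and $t$ temporarily as needed. This leaves $W$ unchanged. By (15), it multiplies $a_C$ by $\omega^{n_C}$, where $n_C$ is the total winding number of the loop about the two fixed points of $C$.

Distinct subgroups $C$ have disjoint fixed point sets. The complement of $\Omega(H)\setminus H\infty$ is compact and totally disconnected, so each fixed point can be encircled by an arbitrarily small loop. Hence the integers $n_C$ can be prescribed for any finite family of subgroups.

Choose a finite family $\mathcal F$ with $\sum_{C\notin\mathcal F}|a_C|\le1$. By considering the signs of real and imaginary parts, choose $\mathcal F'\subset\mathcal F$ with
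$$\Bigl|\sum_{\mathcal F'}a_C\Bigr|\ge\tfrac14\sum_{\mathcal F}|a_C|.$$
Take a loop with $n_C=1$ on $\mathcal F'$ and $n_C=0$ on $\mathcal F\setminus\mathcal F'$. It changes $A$ by at least $\frac14|1-\omega|\sum_{\mathcal F}|a_C|-2$. By (16), once $W$ is large, $|A|\ge c_0W$ holds either before or after this loop. ∎

### 7.3 An invariant functional

On the space $H^\infty(D)$ of bounded holomorphic functions, define
$$L\varphi=t^s\sum_{h\ne1}\kappa_h\cdot(\varphi\circ ch).$$

**Lemma 4.** *For some based configuration there is a bounded functional $T_0$ on $H^\infty(D)$ with $T_0L=T_0$ and $T_0(1)\ne0$.*

*Proof.* Take a configuration from Lemma 3. For $|\eta-1|\le\frac12$, extend its path, changing only $t$, until
$$\log t=(\log\eta-\log A)/s .$$
Then $t^s=\eta/A$. This is allowed for large $W$, since $t\to0$ as $W\to\infty$.

Put $\varphi_0=A^{-1}\sum\kappa_h$, so that $\varphi_0(p)=1$ and $\|\varphi_0\|\le1/c_0$. By (13) and the Schwarz lemma,
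$$L\varphi=\eta\,\varphi(p)\varphi_0+N_\eta\varphi,\qquad\|N_\eta\|\le\frac{3|t|}{2c_0r^2},$$
and $N_\eta$ is holomorphic in $\eta$. Define $T_0(\varphi)=((1-N_\eta)^{-1}\varphi)(p)$. Then
$$T_0(L\varphi)-T_0(\varphi)=\bigl(\eta T_0(\varphi_0)-1\bigr)\varphi(p).$$
As $W\to\infty$, both $T_0(\varphi_0)$ and $T_0(1)$ tend to $1$, uniformly in $\eta$. By Rouché's theorem, some $\eta$ satisfies $\eta T_0(\varphi_0)=1$. ∎

Fix this configuration. Let $U_\varepsilon$ be the $\varepsilon$-neighbourhood of $\Lambda_*$, with $\varepsilon$ small. By (13), $L$ acts on $H^\infty(U_\varepsilon)$, and for large $n$ the operator $L^n$ maps this space boundedly into $H^\infty(D)$. So the formula $T_0(\varphi):=T_0(L^n\varphi)$ extends $T_0$ to holomorphic germs along $\Lambda_*$, and $T_0L=T_0$ still holds.

For a germ $\varphi$ along $\Lambda$, write $\varphi|\gamma=(\gamma')^s\,\varphi\circ\gamma$. This is a right action of $\langle H,c\rangle$. Restricting germs to $\Lambda_*$, define
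$$T(\varphi)=T_0(\varphi)+T_0(\varphi|c).$$
This functional is invariant under $c$. Since $L(\varphi|c)=\sum_{h\ne1}\varphi|h$, we also have
$$T(\varphi)=\sum_{h\in H}T_0(\varphi|h),$$
with absolute convergence. So $T$ is invariant under $H$ as well. Finally, $T(\mathbf 1_{\Lambda_*})=T_0(1)\ne0$.

### 7.4 The eigenfunction

Put
$$u(x)=T\bigl(P(x,\cdot)^s\bigr),\qquad x\in\mathbb H.$$
We check the hypotheses of Proposition 2.

*Invariance.* Let $\gamma_0\in J_0$ correspond to $\gamma\in J$. Then $P(\gamma_0x,\gamma\xi)\gamma'(\xi)=P(x,\xi)$. Since $T$ is invariant, $u$ descends to $M=J_0\backslash\mathbb H$.

*The equation.* We have $\Delta_mP^s=s(1-s)P^s$. Indeed, a Möbius map sending $\xi$ to $\infty$ turns $P$ into a constant multiple of $z-w$. Differentiating under $T$ gives $\Delta_mu=s(1-s)u$.

*Square integrability.* Let $x$ range over a fundamental domain whose closure avoids the limit set of $J_0$. Then $z$ and $w$ stay a definite distance from $\Lambda$, along the whole path. For nearby $\xi,\xi'\in\Lambda$, the ratio $P(x,\xi)/P(x,\xi')$ therefore stays uniformly close to $1$ along the path. So the preferred branch of $P(x,\cdot)^s$ extends holomorphically to a neighbourhood of $\Lambda$ that does not depend on $x$.

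On that neighbourhood it is bounded by a constant times the $s$-th power of the spherical distance from $z$ to $w$. Since $f_1$ is smooth off the limit set, this gives $u=O((1-|x|)^s)$ in the disc model. As $s>1/2$, we get $u\in L^2(M)$.

*Nonvanishing.* Suppose $u\equiv0$. Choose a point $x_0$ at which $z$ and $w$ are finite, and let $z_0=z(x_0)$. Applying $\partial_z^n$ to a local branch of $u/(z-w)^s$ gives
$$T\bigl(P(x_0,\xi)^s(z_0-\xi)^{-n}\bigr)=0\qquad\text{for all }n\ge0 .$$
The Cantor set $\Lambda$ has arbitrarily small compact neighbourhoods with connected complement. By Runge's theorem, polynomials in $(z_0-\xi)^{-1}$ approximate $\mathbf 1_{\Lambda_*}P(x_0,\cdot)^{-s}$ uniformly on such a neighbourhood. This forces $T(\mathbf 1_{\Lambda_*})=0$, a contradiction.

By Proposition 2, $s(1-s)$ is an eigenvalue of a Bers Laplacian on a closed surface. As $s$ ranges over $(1,2)\setminus\{3/2\}$, this value ranges over $(-2,0)\setminus\{-3/4\}$. Together with Section 6, this proves Theorem C(2). ∎
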